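# One inequality and one polynomial: a short proof of the Pauly–Steinberg theorem on analytic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly and Steinberg proved that four problems about analytic functions on the closed unit disk are Weihrauch equivalent to closed choice on ℕ. The problems are summing a power series, differentiating at a boundary point, and finding either of two kinds of discrete advice. We give a short self-contained proof. All upper bounds follow from the inequality $\sum_k (k+1)|a_k|2^{k/m}\le m$. All lower bounds follow from the polynomial $\sum_{s\in S}2^{-s}z^{4^s}$.

## 1. The theorem

We use the definitions of [PS]. Result numbers refer to its arXiv version.

A problem $F$ is *Weihrauch reducible* to $G$, written $F\le_W G$, if there are two algorithms as follows. The first turns any name $p$ of an $F$-instance into a name of a $G$-instance. The second turns $p$, together with any name of any solution of that $G$-instance, into a name of a solution of the $F$-instance. We write $\equiv_W$ for reducibility in both directions.

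*Closed choice* $\mathrm C_{\mathbb N}$ is the following problem: given an enumeration, with pauses allowed, of the complement of a nonempty set $A\subseteq\mathbb N$, find an element of $A$.

Let $D$ be the closed unit disk and $\|\cdot\|$ the supremum norm on $D$. Throughout, $f(z)=\sum_k a_kz^k$ is analytic on $D$, that is, its radius of convergence exceeds 1. There are two basic ways to name $f$.

- A **coefficient name** gives, for all $k$ and $n$, an element of $\mathbb Q(i)$ at distance less than $2^{-n}$ from $a_k$.
- A **uniform name** gives, for all $n$, a polynomial $Q$ over $\mathbb Q(i)$ in $\operatorname{Re}z,\operatorname{Im}z$ (equivalently, in $z,\bar z$) with $\|f-Q\|<2^{-n}$.

Put $r_m=2^{1/(m+1)}$. A number $m\in\mathbb N$ is

- **series advice** for $f$ if $|a_k|\,r_m^k\le m$ for all $k$;
- **function advice** for $f$ if $f$ extends analytically to the disk $|z|\le r_m$ and is bounded by $m$ there.

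Function advice is also written with the open disk in [PS]. Everything below holds for either reading.

The four problems are:

| Problem | Input | Output |
|---|---|---|
| $\mathrm{Sum}$ | coefficient name | uniform name |
| $\mathrm{Adv}_{\mathcal O}$ | coefficient name | series advice |
| $\mathrm{Diff}_1$ | uniform name | $f'(1)$ |
| $\mathrm{Adv}_{C^\omega}$ | uniform name | function advice |

**Theorem** (Pauly and Steinberg [PS, Theorems 13 and 15]).
$$\mathrm C_{\mathbb N}\equiv_W \mathrm{Sum}\equiv_W \mathrm{Adv}_{\mathcal O}\equiv_W \mathrm{Diff}_1\equiv_W \mathrm{Adv}_{C^\omega}.$$

Section 3 proves the theorem. Section 4 deduces the accompanying classification of all translations between the four representations studied in [PS].

## 2. Previous work and what is new

Müller [Mü] and Kawamura, Müller, Rösnick and Ziegler [KMRZ] showed that discrete advice makes operations such as summation and differentiation computable. Pauly and Steinberg [PS, PS′] determined the exact difficulty of these operations without advice. Theirs is the only proof of the theorem that I know of.

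That proof consists of two cycles of three reductions each. It relies on four auxiliary results:

1. An equivalence between $\mathrm C_{\mathbb N}$ and a counting problem (Lemma 5).
2. Computability of summation with advice, including the conversion of series advice into function advice (Theorem 11, quoted from [Mü, KMRZ]).
3. Computability of differentiation with advice (Theorem 12, quoted from [KMRZ]).
4. Computability of Taylor coefficients, obtained from computability of integration (Lemma 14).

It also builds two separate families of hard instances. The family for differentiation consists of sums of the rational functions
$$\Bigl(z-1-2^{(n+1)/(2^{n+1}+1)}\Bigr)^{-2^{n+1}}.$$

The contribution of this note is a simpler proof. It consists of two direct constructions, with no reductions between the four analytic problems.

- **Upper bounds.** We ask the oracle for a number satisfying a stronger condition than either kind of advice. This condition is just as easy to refute. The number returned is itself advice of both kinds, and it gives an error bound for both $f$ and $f'(1)$. This removes items 2 and 3.
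- **Lower bounds.** We build one polynomial for which every answer bounds the time at which a given instance of $\mathrm C_{\mathbb N}$ settles. All four problems then share one decoding rule. This removes item 1 and the rational functions.

Item 4 reduces to a finite sum of rational numbers. The proof also shows that all four problems remain equivalent to $\mathrm C_{\mathbb N}$ when restricted to polynomials. For $\mathrm{Adv}_{C^\omega}$, this takes a further approximation argument in [PS, Theorem 21].

Several underlying ideas are known. Refuting wrong advice by enumeration is used in [PS]. Coding a set by small functions with large derivatives goes back to Myhill [My], and our polynomial is a finite lacunary series of Weierstrass type. It is known that finding upper bounds suffices to solve $\mathrm C_{\mathbb N}$ (see [PS, Lemma 4]); we prove the form we need. Weighted $\ell^1$ norms of Taylor coefficients are a standard tool, for example in validated numerics [KKM].

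None of the cited results is used below. We need only elementary facts about power series, computability of arithmetic, and the fact that strict inequalities between real numbers are semidecidable.

## 3. Proof of the theorem

### 3.1 Upper bounds

We show that, **from either name of $f$, one call to $\mathrm C_{\mathbb N}$ yields both names, both kinds of advice, and $f'(1)$.**

We may assume that we have a coefficient name. Indeed, for a polynomial $Q=\sum_{j,l}c_{j,l}z^j\bar z^l$, termwise integration gives
$$\Bigl|a_k-\sum_l c_{k+l,\,l}\Bigr|
=\Bigl|\frac1{2\pi}\int_0^{2\pi}(f-Q)(e^{it})\,e^{-ikt}\,dt\Bigr|
\le\|f-Q\|. \tag{1}$$
So these finite sums turn a uniform name into a coefficient name.

Call an integer $m\ge1$ a *certificate* if
$$\sum_{k\ge0}(k+1)\,|a_k|\,2^{k/m}\le m. \tag{2}$$
Certificates exist: the left side is finite once $2^{1/m}$ is below the radius of convergence, and it does not increase with $m$. An integer $m\ge1$ fails (2) exactly when some partial sum exceeds $m$, so we can enumerate the non-certificates. Hence $\mathrm C_{\mathbb N}$ supplies a certificate $m$.

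Since $r_m<2^{1/m}$, inequality (2) shows that the radius of convergence exceeds $r_m$ and that $\sum_k|a_k|r_m^k\le m$. Thus $m$ is both series advice and function advice.

Finally, let $T_N=\sum_{k<N}a_kz^k$. By (2), both $\|f-T_N\|$ and $|f'(1)-T_N'(1)|$ are at most
$$\sum_{k\ge N}(k+1)|a_k|\le m\,2^{-N/m}.$$
We can approximate the finitely many coefficients of $T_N$ as closely as we like. So we can compute a uniform name of $f$ and the number $f'(1)$.

### 3.2 Lower bounds

Let $p$ enumerate the complement of a nonempty set $A\subseteq\mathbb N$. Let $g_s$ be the least number not enumerated in the first $s$ steps. The sequence $(g_s)$ is eventually equal to $\min A$. Hence
$$S=\{s\ge1: g_s\ne g_{s-1}\}$$
is finite, and membership in $S$ is decidable from $p$. If $b\in\mathbb N$ is any upper bound of $S$, then $g_b=\min A$. **So it suffices to find an upper bound of $S$.**

Consider the polynomial
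$$P(z)=\sum_{s\in S}2^{-s}z^{4^s}.$$
From $p$ we can compute each coefficient of $P$ and of $P'$. We can also compute a uniform name of $P$, because the terms with $s>n$ have total norm less than $2^{-n}$.

*Differentiation and summation.* The natural number
$$P'(1)=\sum_{s\in S}2^s$$
is an upper bound of $S$. We obtain it by applying $\mathrm{Diff}_1$ to $P$, or by applying $\mathrm{Sum}$ to the coefficients of $P'$ and evaluating at 1. In either case, rounding an approximation with error less than $1/2$ gives the exact value.

*Advice.* Any advice $m$ for $P$, of either kind, is an upper bound of $S$. To see this, let $s\in S$. Then
$$2^{-s}\,r_m^{4^s}\le m.$$
For series advice this is the definition. For function advice, the left side is at most $P(r_m)\le m$, because $P$ has nonnegative coefficients. If $m<s$, then $r_m\ge2^{1/s}$, and $4^s\ge 2s^2$ gives the contradiction
$$m\ge2^{-s}\,2^{4^s/s}\ge2^s>m.$$

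Thus $\mathrm C_{\mathbb N}$ reduces to each of the four problems, using only polynomial instances. Together with §3.1, this proves the theorem. ∎

## 4. All translations

The four representations compared in [PS] are:

- $\mathsf{Coef}$, by coefficient names;
- $\mathsf{Unif}$, by uniform names;
- $\mathcal O$, by coefficient names together with series advice;
- $C^\omega$, by uniform names together with function advice.

The same two constructions classify all twelve translations between them. The computable cases are known [Mü, KMRZ, PS] and were not needed for the theorem. We prove them too, so that the whole classification is self-contained.

**Corollary.** The seven translations obtained by following arrows in
$$\mathcal O\ \rightleftarrows\ C^\omega\ \longrightarrow\ \mathsf{Unif}\ \longrightarrow\ \mathsf{Coef}$$
are computable. The other five are Weihrauch equivalent to $\mathrm C_{\mathbb N}$. Moreover, $f'(1)$ is computable from an $\mathcal O$-name or a $C^\omega$-name.

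*Proof.* The translation $C^\omega\to\mathsf{Unif}$ discards the advice, and $\mathsf{Unif}\to\mathsf{Coef}$ is (1). By Cauchy's estimate, function advice is also series advice. Together with (1), this gives $C^\omega\to\mathcal O$.

Given series advice $n$, search by dovetailing for an integer $m\ge1$ such that
$$q:=2^{1/m}/r_n<1\qquad\text{and}\qquad n<m(1-q)^2.$$
All large $m$ qualify, since $q\to1/r_n<1$. For such an $m$, the left side of (2) is at most
$$n\sum_{k\ge0}(k+1)q^k=\frac{n}{(1-q)^2}<m.$$
So we have found a certificate without an oracle. By §3.1, it yields a $C^\omega$-name and $f'(1)$.

The remaining five translations reduce to $\mathrm C_{\mathbb N}$ by §3.1. One of them is $\mathrm{Sum}$. The other four take a coefficient or uniform name and return a name containing advice. In §3.2 both names of $P$ are available and either kind of advice bounds $S$. Hence $\mathrm C_{\mathbb N}$ reduces to all five. ∎

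## References

[KKM] W. D. Kalies, S. Kepley and J. D. Mireles James, *Analytic continuation of local (un)stable manifolds with rigorous computer assisted error bounds*, arXiv:1706.10107.

[KMRZ] A. Kawamura, N. Müller, C. Rösnick and M. Ziegler, *Computational benefit of smoothness: Parameterized bit-complexity of numerical operators on analytic functions and Gevrey's hierarchy*, Journal of Complexity 31 (2015), 689–714. See also arXiv:1211.4974.

[Mü] N. Th. Müller, *Constructive aspects of analytic functions*, in: Computability and Complexity in Analysis, Informatik Berichte 190, FernUniversität Hagen, 1995, 105–114.

[My] J. Myhill, *A recursive function, defined on a compact interval and having a continuous derivative that is not recursive*, Michigan Mathematical Journal 18 (1971), 97–98.

[PS] A. Pauly and F. Steinberg, *Comparing representations for function spaces in computable analysis*, Theory of Computing Systems 62 (2018), 557–582. arXiv:1512.03024.

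[PS′] A. Pauly and F. Steinberg, *Representations of analytic functions and Weihrauch degrees*, in: Computer Science – Theory and Applications (CSR 2016), Springer, 2016, 367–381.
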